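\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}

\title[The Profinite Rigidity of Free Metabelian Groups]{A Short Proof of the Profinite Rigidity of Free Metabelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wykowski's theorem that free metabelian groups of finite rank are profinitely rigid in the absolute sense. It consists of a count of homomorphisms to affine groups over finite fields, followed by an induction on the variables of a Laurent polynomial ring. Beyond textbook algebra, the only input is the Quillen--Suslin theorem.
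\end{abstract}

\maketitle

\section{Introduction}

How much does an infinite group reveal through its finite quotients? For a finitely generated group $\Gamma$, knowing these quotients is the same as knowing the profinite completion $\widehat\Gamma$, their inverse limit \cite{DFPR}. A finitely generated residually finite group $\Gamma$ is called \emph{profinitely rigid in the absolute sense} if every finitely generated residually finite group $\Delta$ with $\widehat\Delta \cong \widehat\Gamma$ is isomorphic to $\Gamma$. A guiding problem in the subject is the following (see \cite[Question 15]{NRR}).

\begin{question}[Remeslennikov]\label{Q}
Does absolute profinite rigidity hold for free groups and for free solvable groups of finite rank?
\end{question}

Let $\Psi_n$ be the free metabelian group of rank $n$, that is, the quotient of the free group of rank $n$ by its second derived subgroup. Like all finitely generated metabelian groups, it is residually finite \cite{Hall}. Wykowski \cite{WykMet} settled Question~\ref{Q} for these groups, and this article gives a simpler proof of his result.

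\begin{theoremA}[Wykowski]\label{MainThm}
Let $n \in \mathbb{N}$. If $\Delta$ is a finitely generated residually finite group with $\widehat\Delta \cong \widehat{\Psi_n}$, then $\Delta \cong \Psi_n$.
\end{theoremA}

Rigidity also holds for the metabelian groups $\Z^n \wr \Z$ \cite{NW}, but it fails for metabelian groups in general \cite{Pickel}. The proof of Theorem~\ref{MainThm} in \cite{WykMet} compares discrete and profinite extension classes in order to identify the completion of the Alexander module $N_\Delta$. It then applies a rigidity theorem for modules \cite{WykNoeth}, together with the Quillen--Suslin theorem, to see that $N_\Delta$ is free, and concludes with a recognition criterion of Groves--Miller \cite{GM}. We keep the module $N_\Delta$ and the Quillen--Suslin theorem from that proof. We do not need cohomology, profinite modules, or the results of \cite{WykNoeth} and \cite{GM}.

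Our argument runs as follows. The group $\Delta$ can be recovered from $N_\Delta$ and its natural map $\partial$ onto the augmentation ideal of $\Z[x_1^{\pm}, \ldots, x_n^{\pm}]$. The dimension of $N_\Delta$ at a maximal ideal with residue field $\F$ is determined by the number of lifts of a character $\Delta \to \F^\times$ to the affine group $\F \rtimes \F^\times$. Every character of $\Psi_n$ has exactly $|\F|^n$ lifts, so this dimension is $n$, however the profinite isomorphism matches up the characters of the two groups. From these dimensions alone, Proposition~\ref{Prop::Basis} produces a basis of $N_\Delta$ which $\partial$ sends to $x_1 - 1, \ldots, x_n - 1$. This determines $\Delta$.

Several of these ideas are classical. The relation between affine representations and Alexander modules goes back to de Rham \cite{deRham}, and was used to count homomorphisms by Matei--Suciu \cite{MS}. The statement of Proposition~\ref{Prop::Basis} is not new: it is essentially the Groves--Miller criterion in the language of modules, and the idea of normalising such a map $\partial$ with the help of the Quillen--Suslin theorem goes back to Artamonov's work on projective metabelian groups \cite{Art}. We give a short direct proof of it in Section~\ref{Sec::Bases}.

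\section{Preliminaries}

This section collects standard facts about metabelian groups and about modules over Laurent polynomial rings. We include proofs of the two lemmas for completeness.

\subsection{Metabelian Groups}

Let $\Gamma$ be a finitely generated metabelian group, let $M = [\Gamma,\Gamma]$, and write $g \mapsto \bar g$ for the projection onto $\Upsilon = \Gamma/M$. Let $\I_\Gamma$ and $\I_\Upsilon$ be the augmentation ideals of $\Z[\Gamma]$ and $\Z[\Upsilon]$. The kernel $K$ of the projection $\Z[\Gamma] \to \Z[\Upsilon]$ is spanned additively by the elements $(m-1)g$ with $m \in M$ and $g \in \Gamma$. The \emph{Alexander module} of $\Gamma$ is the $\Z[\Upsilon]$-module
\[
N_\Gamma = \I_\Gamma / K\I_\Gamma ,
\]
and the projection induces an epimorphism $\partial \colon N_\Gamma \to \I_\Upsilon$ with kernel $K/K\I_\Gamma$.

Write $dg \in N_\Gamma$ for the class of $g - 1$. The map $d$ is a \emph{derivation}, meaning that $d(gh) = dg + \bar g\, dh$. In particular, $d$ sends a generating set of $\Gamma$ to a generating set of $N_\Gamma$, so this module is finitely generated. By the universal property of the augmentation ideal \cite[Section VI.5]{HS}, composition with $d$ gives a bijection
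\begin{equation}\label{Eq::Der}
\Hom_{\Z[\Upsilon]}(N_\Gamma, V) \cong \Der(\Gamma, V)
\end{equation}
with the set of derivations $\Gamma \to V$, for any $\Z[\Upsilon]$-module $V$. The group is recovered from the pair $(N_\Gamma, \partial)$ by a form of the Magnus embedding \cite{Magnus} (cf. \cite[Theorem VI.6.3]{HS}).

\begin{lemma}\label{Lem::Magnus}
The map $g \mapsto (dg, \bar g)$ is an isomorphism from $\Gamma$ onto the subgroup $\{(v,a) : \partial v = a - 1\}$ of $N_\Gamma \rtimes \Upsilon$.
\end{lemma}

\begin{proof}
The map is a homomorphism into this subgroup and commutes with the projections onto $\Upsilon$. It therefore suffices to show that the homomorphism $d|_M \colon M \to K/K\I_\Gamma$ is bijective. It is surjective because $(m-1)g \equiv m - 1$ modulo $K\I_\Gamma$. For injectivity, choose a transversal $T$ for $M$ in $\Gamma$. As $M$ is abelian, there is a homomorphism of abelian groups $\rho \colon \Z[\Gamma] \to M$ with $\rho(mt) = m$ for $m \in M$ and $t \in T$. It satisfies $\rho((m-1)g) = m$ for all $g \in \Gamma$. Hence it kills the elements $(m-1)g(h-1)$ with $g,h \in \Gamma$, which span $K\I_\Gamma$, and it induces a left inverse of $d|_M$.
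\end{proof}

\subsection{Modules over Laurent Polynomial Rings}

For $k \geq 0$, let $\Lambda_k$ be the Noetherian domain $\Z[x_1^{\pm}, \ldots, x_k^{\pm}]$. By the Nullstellensatz over $\Z$ \cite[Theorem 4.19]{Eisenbud}, the maximal ideals of $\Lambda_k$ have finite residue fields and their intersection is zero. We use the Quillen--Suslin theorem in its Laurent polynomial form (see also \cite{Quillen, Swan}).

\begin{theorem}[Corollary 7.4 in \cite{Suslin}]\label{Thm::QS}
Every finitely generated projective $\Lambda_k$-module is free.
\end{theorem}

We say that a $\Lambda_k$-module $Q$ has \emph{constant fibre dimension $r$} if $Q/\m Q$ has dimension $r$ over $\Lambda_k/\m$ for every maximal ideal $\m$.

\begin{lemma}\label{Lem::Free}
A finitely generated $\Lambda_k$-module $Q$ of constant fibre dimension $r$ is free of rank $r$.
\end{lemma}

\begin{proof}
Fix a maximal ideal $\m$. By Nakayama's lemma, there are $q_1, \ldots, q_r \in Q$ and $f \notin \m$ with $fQ \subseteq \sum \Lambda_k q_i$. Suppose that $\sum c_i q_i = 0$. If $\n$ is a maximal ideal with $f \notin \n$, then the $q_i$ span the $r$-dimensional space $Q/\n Q$, so they form a basis of it and each $c_i$ lies in $\n$. Thus $fc_i$ lies in every maximal ideal, whence $c_i = 0$. It follows that the localisation $Q_\m$ is free on the $q_i$. As $\m$ was arbitrary, $Q$ is projective of rank $r$, and Theorem~\ref{Thm::QS} applies.
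\end{proof}

\section{Adapted Bases}\label{Sec::Bases}

In this section we show that, up to isomorphism, a module of constant fibre dimension $n$ over $\Lambda = \Lambda_n$ maps onto the augmentation ideal in only one way. Write $y_i = x_i - 1$ and $\I = (y_1, \ldots, y_n)$. Recall that any $r$ generators of a free module of rank $r$ over a commutative ring form a basis.

\begin{proposition}\label{Prop::Basis}
Let $N$ be a finitely generated $\Lambda$-module of constant fibre dimension $n$, and let $\partial \colon N \to \I$ be an epimorphism. Then $N$ has a basis $e_1, \ldots, e_n$ with $\partial e_i = y_i$ for all $i$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem::Free}, the module $N$ is free of rank $n$. For $0 \leq k \leq n$, identify $\Lambda_k$ with $\Lambda/(y_{k+1}, \ldots, y_n)$ and put
\[
N_k = N/(y_{k+1}, \ldots, y_n)N \cong \Lambda_k^n .
\]
Call a tuple $(e_1, \ldots, e_n)$ of elements of $N$ \emph{adapted} if $\partial e_i = y_i$ for all $i$. We prove by induction on $k$ that some adapted tuple generates $N_k$. The case $k = n$ is the proposition.

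Adapted tuples exist because $\partial$ is onto. The group $\I/\I^2$ is free abelian on $y_1, \ldots, y_n$, so the epimorphism $N_0 \cong \Z^n \to \I/\I^2$ induced by $\partial$ is an isomorphism. Hence every adapted tuple generates $N_0$.

Now let $k \geq 1$ and suppose that $(e_1, \ldots, e_n)$ is adapted and generates $N_{k-1}$. We claim that $e_k \notin \m N$ for every maximal ideal $\m$ of $\Lambda$ containing $y_{k+1}, \ldots, y_n$.
\begin{itemize}
\item If $y_k \in \m$, then the $n$-dimensional space $N/\m N$ is a quotient of $N_{k-1}$. It is therefore spanned by $e_1, \ldots, e_n$, so none of these vanishes in it.
\item If $y_k \notin \m$, then $\partial e_k \notin \m$, whereas $\partial(\m N) \subseteq \m$.
\end{itemize}
This proves the claim. Consequently the $\Lambda_k$-module $Q = N_k/\Lambda_k e_k$ has constant fibre dimension $n-1$, and Lemma~\ref{Lem::Free} allows us to identify it with $\Lambda_k^{n-1}$.

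Let $B$ be the square matrix over $\Lambda_k$ whose columns are the images in $Q$ of the $e_i$ with $i \neq k$, and let $B_0$ be obtained from $B$ by setting $x_k = 1$. These $e_i$ generate $Q/y_kQ = N_{k-1}/\Lambda_{k-1} e_k$, so
\[
B_0 \in \GL_{n-1}(\Lambda_{k-1}) \subseteq \GL_{n-1}(\Lambda_k).
\]
Thus the columns of $B_0$ generate $Q$. Since $B_0 \equiv B$ modulo $y_k$, they are the images of elements $e_i + y_k p_i$ with $p_i \in N$. Define
\[
e_k' = e_k \qquad \text{and} \qquad e_i' = e_i + y_k p_i - \partial(p_i)\, e_k \quad \text{for } i \neq k .
\]
The new tuple is adapted, because $\partial(y_k p_i) = \partial(p_i) y_k = \partial\bigl(\partial(p_i) e_k\bigr)$. Subtracting multiples of $e_k$ does not change images in $Q$, so the $e_i'$ with $i \neq k$ generate $Q$. Together with $e_k'$ they therefore generate $N_k$, which completes the induction.
\end{proof}

\section{The Proof of Theorem~\ref{MainThm}}

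Let $\Delta$ be a finitely generated residually finite group, and fix an isomorphism $\widehat\Delta \cong \widehat{\Psi_n}$. Then $\Delta$ embeds in an inverse limit of metabelian groups, so it is metabelian. For every finite metabelian group $G$, the universal properties of the profinite completion and of $\Psi_n$ give bijections
\begin{equation}\label{Eq::Count}
\Hom(\Delta, G) \cong \Hom_{\mathrm{cts}}(\widehat\Delta, G) \cong \Hom_{\mathrm{cts}}(\widehat{\Psi_n}, G) \cong \Hom(\Psi_n, G) \cong G^n
\end{equation}
which are natural in $G$. In particular, $|\Hom(\Delta, \Z/p)| = p^n$ for every prime $p$, so the finitely generated abelian group $\Upsilon = \Delta^{\mathrm{ab}}$ is free of rank $n$. Choosing a basis $x_1, \ldots, x_n$ of $\Upsilon$ identifies $\Z[\Upsilon]$ with $\Lambda$ and $\I_\Upsilon$ with $\I$.

\begin{lemma}\label{Lem::Fibres}
The $\Lambda$-module $N_\Delta$ has constant fibre dimension $n$.
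\end{lemma}

\begin{proof}
Let $\m$ be a maximal ideal of $\Lambda$, with finite residue field $\F$, and define $\chi \colon \Delta \to \F^\times$ by $\chi(g) = \bar g + \m$. The affine group $G = \F \rtimes \F^\times$ is finite and metabelian. By the naturality of \eqref{Eq::Count}, the map
\[
\Hom(\Delta, G) \to \Hom(\Delta, \F^\times)
\]
is identified with the projection $G^n \to (\F^\times)^n$, all of whose fibres have $|\F|^n$ elements. The fibre over $\chi$ consists of the maps $g \mapsto (\delta(g), \chi(g))$, where $\delta$ is a derivation from $\Delta$ to the $\Lambda$-module $\F$. By \eqref{Eq::Der}, it is in bijection with $\Hom_\Lambda(N_\Delta, \F)$, which is the dual of the vector space $N_\Delta/\m N_\Delta$. This space therefore has dimension $n$.
\end{proof}

By Lemma~\ref{Lem::Fibres} and Proposition~\ref{Prop::Basis}, we may identify $N_\Delta$ with $\Lambda^n$ in such a way that $\partial(v) = \sum_i v_i (x_i - 1)$. Lemma~\ref{Lem::Magnus} now gives
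\[
\Delta \cong \Bigl\{ (v,a) \in \Lambda^n \rtimes \langle x_1, \ldots, x_n \rangle \;:\; \sum_{i=1}^n v_i (x_i - 1) = a - 1 \Bigr\}.
\]
The group on the right depends only on $n$. The argument applies in particular to $\Psi_n$ itself, so $\Delta \cong \Psi_n$ and Theorem~\ref{MainThm} is proved. \qed

\end{document}
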